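\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tf}{\tau_{\mathrm{flat}}}

\title{On the systolic geometry of Bieberbach manifolds\\ of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that flat metrics on a Bieberbach manifold can be superexponentially far
from systolically optimal. There are Bieberbach $n$-manifolds on which
$\mathrm{systole}/\mathrm{volume}^{1/n}$ is at most $1+o(1)$ for every flat metric,
and at least $(1-o(1))\sqrt{n/2\pi e}$ for some non-flat metric. An exponential gap
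between the systolic ratios occurs for every non-trivial holonomy group.

These results come from a Minkowski--Hlawka theorem for Riemannian metrics on flat
torus bundles. We also prove an upper bound for all metrics on all Bieberbach
manifolds. Together, the two bounds determine the optimal value of
$\mathrm{systole}/\mathrm{volume}^{1/n}$ up to a factor $4+o(1)$ whenever the manifold
fibres in tori over a base of small dimension and its holonomy group is not too large.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the results}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$ with non-trivial
fundamental group. Its \emph{systole} $\sys(g)$ is the length of a shortest
non-contractible loop, and its \emph{systolic ratio} is $\sys(g)^n/\vol(g)$. We write
$\tau(M)$ for the supremum of this ratio over all smooth metrics. By a theorem of
M.~Gromov \cite{gromov}, it is finite for essential manifolds. This includes the
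\emph{Bieberbach manifolds}, that is, the closed manifolds which admit a flat metric.
For these we can compare $\tau(M)$ with the supremum $\tf(M)$ over flat metrics.

The two numbers agree for the $2$-torus (C.~Loewner) and differ for the Klein bottle
(C.~Bavard \cite{bavard}). C.~El Mir and J.~Lafontaine showed that they differ for
the four non-orientable Bieberbach $3$-manifolds \cite{EL1}, and then for the five
orientable ones other than the torus \cite{EL2}. In \cite{EL1} the gain is between $3$
and about $11$ percent, and the authors suggest that flat metrics should not be
expected to be optimal on Bieberbach manifolds other than tori. This leaves two
questions. How far from optimal can flat metrics be? What is the actual size of
$\tau(M)$?

The flat torus provides the scale of comparison. Let $\omega_n$ be the volume of the
Euclidean unit ball, so that $\omega_n^{-1/n}\sim\sqrt{n/2\pi e}$. The theorems of
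Minkowski--Hlawka \cite{hlawka} and of Kabatiansky--Levenshtein \cite{KL} give
\begin{equation}\label{packing}
\frac1{\omega_n}\le\tf(T^n)\le\frac{2^{0.401\,n+o(n)}}{\omega_n}.
\end{equation}
The lower bound has been improved, but only by subexponential factors (see
\cite{klartag}, \cite{GGS}). It relies on averaging over all lattices. On a general
Bieberbach manifold, the scalar product must be invariant under the holonomy group,
and this may leave almost nothing to average over. For arbitrary metrics, the known
upper bounds are of order $n^n$ up to exponential factors: see L.~Guth \cite{guth} for
tori, K.~Nakamura \cite{nakamura} for the bound $\tau(M)\le n!$ on Bieberbach manifolds,
and A.~Nabutovsky \cite{nabutovsky} for all essential manifolds.

Our main result is that non-flat metrics recover the Minkowski--Hlawka bound, up to an
error controlled by the dimension of a base over which the manifold fibres. The
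fibrations in question are described in \ref{fibr}.

\begin{theo}\label{lower}
Let $M$ be a Bieberbach manifold of dimension $n$ with holonomy group $G$. Suppose that
$M$ fibres in tori over a flat manifold of dimension $k$, where $1\le k<n$. Then $M$
carries a smooth metric $g$ such that
$$\frac{\sys(g)^n}{\vol(g)}\ \ge\ \frac{1}{(n|G|)^{60k}\,\omega_n}.$$
If $n>|G|^2$, such a fibration always exists with $k\le|G|^2$.
\end{theo}

This answers the first question: the gap can be as large as $n^{n/2-o(n)}$.

\begin{theo}\label{gap}
i) There are Bieberbach manifolds $M_n$, one in each dimension $n\ge6$, such that
$$\tf(M_n)\le n^{O(\log\log n)}\qquad\hbox{and}\qquad
\tau(M_n)\ge n^{-O(\log n)}\Big(\frac n{2\pi e}\Big)^{n/2}.$$

ii) Let $G$ be any non-trivial finite group. In every sufficiently large dimension $n$
there is a Bieberbach manifold $M$ with holonomy group $G$ such that
$\tau(M)\ge1.07^{\,n}\,\tf(M)$.
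\end{theo}

To see how good these metrics are, we prove an upper bound of the same order.

\begin{theo}\label{upper}
Every Bieberbach manifold $M$ of dimension $n$ satisfies
$$\tau(M)\le\frac{6(n+1)\,4^n}{\omega_n}.$$
\end{theo}

Theorems \ref{lower} and \ref{upper} answer the second question for a large class of
manifolds.

\begin{cor}\label{order}
For any sequence of Bieberbach manifolds as in Theorem \ref{lower} with
$k\log(n|G|)=o(n)$, we have
$$(1-o(1))\sqrt{\frac n{2\pi e}}\ \le\ \sup_g\frac{\sys(g)}{\vol(g)^{1/n}}\ \le\
(4+o(1))\sqrt{\frac n{2\pi e}}.$$
This applies to the manifolds $M_n$, and to all Bieberbach manifolds with
$|G|=o(\sqrt{n/\log n})$.
\end{cor}

\subsection{Summary of the proof}

A flat metric on a torus bundle restricts on each fibre to a quadratic form invariant
under the monodromy. If the form is allowed to vary with the base point, it need only
be equivariant. We construct in \ref{sing} an equivariant family of forms
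\emph{every one of which} defines a dense lattice packing.

To do this, we take an invariant form and stretch it very strongly along random linear
forms. A single stretch already gives a dense lattice; this is close to the proof of
Hlawka's theorem by Davenport and Rogers \cite{DR}. We use $2k$ stretches, each of
which is switched off along a system of walls in the base. Its direction can change
across a wall, and this absorbs the monodromy. The product of the stretching factors
is kept constant, so that no density is lost in the transitions.

We then dilate the base until a short loop sees an almost constant fibre metric. A
dilation by a polynomial factor suffices, and it affects only $k$ dimensions. The
systole is estimated in \ref{end}. As in \cite{EL1}, we first obtain a continuous
metric and then smooth it. Flat tori varying over a base were used for another
purpose in the study of systolic freedom (see \cite{BK}).

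The proof of Theorem \ref{upper}, in \ref{up}, is independent. It combines the
barycentre method of Besson, Courtois and Gallot \cite{BCG} with Gromov's mass
transport proof of the isoperimetric inequality \cite{gromov2}, by means of a fixed
point theorem.

\subsection{Notation}

The linear part of an affine map $\gamma$ is denoted by $\gamma_*$. The distance from
$t\in\RR/\ZZ$ to $0$ is $\|t\|$. A \emph{$\delta$-net} in a metric space is a subset
within distance $\delta$ of every point.

We put $h_m=\tf(T^m)$. If all non-zero vectors of a lattice in $\RR^m$ have norm at
least $1$, an open cube of side $1/\sqrt m$ injects into the quotient torus. Hence
$h_m\le m^{m/2}$. We also use
\begin{equation}\label{omega}
\frac{\omega_m}{\omega_{m-1}}=\int_{-1}^1(1-t^2)^{\frac{m-1}2}dt
\ge\int_{-1}^1(1-|t|)^{m-1}dt=\frac2m.
\end{equation}

\section{Background and complements on flat manifolds}

\subsection{Flat metrics}

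We refer to \cite{charlap} for the theorems of Bieberbach. Write $M=\RR^n/\Gamma$. The
translations in $\Gamma$ form a lattice $\Lambda$, and the holonomy group
$G=\Gamma/\Lambda$ is finite. Every flat metric on $M$ is isometric to one defined by
a $G$-invariant scalar product on $\RR^n$. The following lemma shows what this
invariance costs.

\begin{lem}\label{flat}
Suppose that $\Lambda$ contains, with index $m$, a direct sum of $G$-invariant
sublattices $\Lambda_j$ of ranks $n_j$. Suppose also that no two of the representations
$\Lambda_j\otimes\RR$ have an irreducible constituent in common. Then
$$\tf(M)\le m\,|G|\prod_jh_{n_j}.$$
\end{lem}

\begin{proof}
Take a flat metric of systole $1$. By Schur's lemma the $\Lambda_j$ are pairwise
orthogonal. Their non-zero vectors have norm at least $1$, so $\Lambda_j$ has covolume
at least $1/h_{n_j}$. The product of these covolumes is $m\,|G|\,\vol(M)$.
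\end{proof}

We shall also need an invariant scalar product which is not too degenerate. The
argument is that of the well-rounded retraction of A.~Ash \cite{ash}.

\begin{lem}\label{round}
Let a finite group act on a lattice of rank $m$. There is an invariant scalar product
for which the shortest non-zero vectors have norm $1$ and span the ambient space. The
covolume is then at least $m^{-m/2}$, and the covering radius is at most $\sqrt m/2$.
\end{lem}

\begin{proof}
Start with an invariant scalar product of minimum $1$. The span $U$ of the shortest
vectors is invariant. If it is proper, contract $U^\perp$ homothetically. The covolume
tends to $0$, so at some first moment a lattice vector outside $U$ reaches norm $1$.
Stop there and repeat. The bound on the covolume is $h_m\le m^{m/2}$. The bound on the
covering radius follows by rounding successively the Gram--Schmidt coordinates
attached to $m$ independent unit vectors of the lattice.
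\end{proof}

\subsection{Fibrations by tori}\label{fibr}

We say that $M$ \emph{fibres in tori over a flat manifold of dimension $k$} if there is
a $G$-invariant sublattice $L\subset\Lambda$, of rank $N=n-k$, such that
$\bar\Gamma=\Gamma/L$ is torsion free.

Let $V$ be the span of $L$, and let $W$ be a $G$-invariant complement. An element
$\gamma\in\Gamma$ acts on $V\oplus W$ by
$$(x,y)\mapsto(\gamma_*x+b_\gamma,\ \gamma y),$$
where $b_\gamma\in V$, and the affine action on $W$ factors through $\bar\Gamma$. The
subgroup $\bar\Lambda=\Lambda/L$ has index $|G|$ in $\bar\Gamma$ and acts on $W$ as a
lattice of translations. Thus $\bar\Gamma$ acts properly, and hence freely. The
manifold $M$ is a bundle over $W/\bar\Gamma$ with fibre $V/L$.

The existence of a base whose dimension is bounded in terms of $G$ is due to
A.~Vasquez \cite{vasquez}. We recall a proof, which gives the last assertion of
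Theorem \ref{lower}.

\begin{lem}\label{vasq}
There is such a sublattice $L$ with $1\le k\le|G|^2$.
\end{lem}

\begin{proof}
This is clear if $G$ is trivial. Otherwise, let $A\in G$ have prime order $p$. Choose
$\gamma\in\Gamma$ above $A$, and put $z=\gamma^p\in\Lambda^A$ and
$\Sigma=1+A+\dots+A^{p-1}$. The $p$-th powers of the elements above $A$ form the coset
$z+\Sigma\Lambda$. It does not contain $0$, since $\Gamma$ is torsion free.

The group $\Lambda^A/\Sigma\Lambda$ is killed by $p$, and $\Lambda^A$ is a direct
summand of the abelian group $\Lambda$. Hence there is a homomorphism
$\lambda_A:\Lambda\to\ZZ$ with $\lambda_A(\Sigma\Lambda)\subset p\ZZ$ and
$\lambda_A(z)\notin p\ZZ$. Let $L$ be the intersection of the kernels of all the
$\lambda_A\circ B$, where $A$ has prime order and $B\in G$. Then $L$ is invariant, and
$\Lambda/L$ is torsion free of rank between $1$ and $|G|^2$. An element of prime order
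$p$ in $\Gamma/L$ would lie above some $A$ of order $p$. It would give a point of $L$
in $z+\Sigma\Lambda$, where $\lambda_A$ does not vanish. This is impossible.
\end{proof}

\subsection{Three families of examples}\label{examples}

Let $\RR^k/\Gamma_0$ be a flat manifold, and let $\Gamma_0$ act on a lattice $L$
through a finite group. Then $L\rtimes\Gamma_0$ acts freely and cocompactly on
$(L\otimes\RR)\oplus\RR^k$. The quotient is a Bieberbach manifold which fibres in tori
over $\RR^k/\Gamma_0$.

\begin{ex}\label{ex1}
For $n\ge6$, put $k=\lceil\log_2n\rceil$ and $N=n-k$, so that $k\le N<2^k$. Choose $N$
distinct non-trivial characters $\chi_j:\ZZ^k\to\{\pm1\}$ which generate the group of
all such characters. Let $\Gamma_0=\ZZ^k$ act on $L=\ZZ^N$ by
$\mathrm{diag}(\chi_1,\dots,\chi_N)$. The resulting manifold is $M_n$. Its holonomy
group is $(\ZZ/2)^k$, of order less than $2n$.
\end{ex}

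\begin{ex}\label{ex2}
Let $G$ be a non-trivial finite group. By Auslander and Kuranishi \cite{AK}, it is the
holonomy group of some flat manifold $\RR^k/\Gamma_0$, which we fix. Let
$I\subset\ZZ[G]$ be the augmentation ideal. Take $L=\ZZ^a\oplus I^b$, with trivial
action on $\ZZ^a$. For every large $n$ we can choose $a$ and $b$ so that the total
dimension is $n$ and both summands have rank $n/2+O(1)$. The holonomy group is $G$.
\end{ex}

\begin{ex}\label{ex3}
Let $L=\bigoplus_{p\le x}\ZZ[e^{2i\pi/p}]$, the sum being over primes. Let the generator
of $\Gamma_0=\ZZ$ multiply each summand by $e^{2i\pi/p}$. The manifold is the
suspension of a torus by an automorphism of finite order. By Chebyshev's estimates,
$n=x^{2-o(1)}$ and $G$ is cyclic of order $e^{O(x)}$.
\end{ex}

\section{Singular metrics}\label{sing}

\subsection{Description of the metrics}

Let $M$ be as in Theorem \ref{lower}. We keep the notation of \ref{fibr}, and put
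$$P=n|G|\ge2,\qquad\rho=n^2.$$
The systole of our metric will be at least $e^{-1/n}\rho$.

\medskip\noindent\emph{The fibre.}
Give $V$ the scalar product obtained by applying Lemma \ref{round} to $L$, and let $D$
be the covolume of $L$. The Voronoi cells of the points of $L$ of norm at most $\rho$
lie in the ball of radius $\rho+\sqrt N/2$. Since $(1+\sqrt N/2\rho)^N\le2$, the number
of these points is at most
$$\nu=2\omega_N\rho^N/D.$$
In particular $\nu\ge1$. From $\omega_N\le2^N$ and $D\ge N^{-N/2}$ we get
$\log\nu\le4n^2$. The total stretching factor will be
\begin{equation}\label{S}
S=\nu P^{30k},\qquad\hbox{so that}\quad0\le\log S\le34P^2.
\end{equation}

\medskip\noindent\emph{The base.}
Apply Lemma \ref{round} to the dual lattice of $\bar\Lambda$. We obtain an invariant
scalar product on $W$, and independent linear forms $\ell_1,\dots,\ell_k$ of norm $1$
which are integral on $\bar\Lambda$. Non-zero vectors of $\bar\Lambda$ therefore have
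norm at least $1$. We record three facts.
\begin{enumerate}
\item[(a)] The torus $W/\bar\Lambda$ has volume at most $k^{k/2}$.
\item[(b)] A non-trivial element of $\bar\Gamma$ moves every point of $W$ by at least
$1/|G|$. Indeed its $|G|$-th power is a non-zero element of $\bar\Lambda$.
\item[(c)] For $0<\delta\le1$, the torus $W/\bar\Lambda$ has a $\delta$-net with at
most $(k/\delta)^k$ points. Indeed the open balls of radius $\delta/2$ around a
maximal $\delta$-separated set are embedded and disjoint, and each has volume at least
$(\delta/\sqrt k)^k$.
\end{enumerate}

\medskip\noindent\emph{The walls.}
For $u\in(\RR/\ZZ)^k$ and $y\in W$, put
$$\varphi_u(y)=\min\big\{\|\ell_j(\gamma y)-u_j\|\ :\ 1\le j\le k,\
\gamma\in\bar\Gamma\big\}.$$
Only the class of $\gamma$ modulo $\bar\Lambda$ matters, so this is a minimum of $k|G|$
functions. It is $\bar\Gamma$-invariant and $1$-Lipschitz. Its zero set is a locally
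finite union of hyperplanes, the \emph{walls}. The components of $\{\varphi_u>0\}$, the
\emph{cells}, are bounded convex polytopes. The group $\bar\Gamma$ permutes the cells
freely, because an element which preserves a cell fixes its centroid.

\begin{lem}\label{walls}
One can choose $2k$ functions $\varphi_1,\dots,\varphi_{2k}$ of this form so that their
sum is everywhere positive and the functions
$t_i=\varphi_i/(\varphi_1+\dots+\varphi_{2k})$ are $96P^4$-Lipschitz.
\end{lem}

\begin{proof}
Put $\eta=1/(32k^3|G|^2)$. For fixed $y$ and uniformly distributed $u$, the probability
that $\varphi_u(y)<2\eta$ is at most $4\eta k|G|$. Choose $2k$ values of $u$
independently, and take an $\eta$-net as in (c). The probability that at some point of
the net all the $\varphi_i$ are less than $2\eta$ is at most
$$(k/\eta)^k(4\eta k|G|)^{2k}=2^{-k}<1.$$
For a suitable choice we therefore have $\sum\varphi_i\ge\eta$ everywhere. Then
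$|\nabla t_i|\le(2k+1)/\eta\le96P^4$ almost everywhere.
\end{proof}

We fix such a choice, and call the cells of $\varphi_i$ the cells of \emph{colour} $i$.
If $t_i(y)>0$, let $c_i(y)$ be the cell of colour $i$ which contains $y$.

\medskip\noindent\emph{The metric.}
For each colour, attach to each cell $c$ a linear form $\theta_c$ of norm $1$ on $V$,
in such a way that
$$\theta_{\gamma c}=\theta_c\circ\gamma_*^{-1}\qquad(\gamma\in\bar\Gamma).$$
Since the action on cells is free, $\theta_c$ can be chosen arbitrarily for one cell in
each orbit. For $y\in W$, define a quadratic form on $V$ by
\begin{equation}\label{q}
q_y(x)=|x|^2+\sum_{i\,:\,t_i(y)>0}\big(S^{2t_i(y)}-1\big)\,\theta_{c_i(y)}(x)^2 .
\end{equation}
The $i$-th coefficient vanishes on the walls of colour $i$, so $q_y$ depends
continuously on $y$. We have $q_{\gamma y}(\gamma_*x)=q_y(x)$. In particular $q_y$
depends only on $y$ modulo $\bar\Lambda$. Finally put
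$$K=2^{14}P^7,\qquad\delta=\frac1{nK},$$
and
\begin{equation}\label{metric}
g_0=q_y(dx)+(\rho/\delta)^2\,|dy|^2 .
\end{equation}
This is a continuous $\Gamma$-invariant Riemannian metric on $V\oplus W$, and it
descends to $M$. Lengths, volume and systole are defined as for a smooth metric.

\subsection{Some geometric properties of the fibres}

The first proposition holds for every choice of the forms $\theta_c$.

\begin{prop}\label{slow}
For all $y,y'\in W$ we have
$$\det q_y\le S^2\qquad\hbox{and}\qquad q_{y'}\ge e^{-K|y-y'|}\,q_y .$$
\end{prop}

\begin{proof}
Let $q\ge|\cdot|^2$ be a quadratic form, $\theta$ a linear form of norm $1$, and
$a\ge0$. Adding $a\theta^2$ to $q$ multiplies its determinant by
$1+a\,q^{-1}(\theta)\le1+a$, where $q^{-1}$ is the dual form. Hence
$\det q_y\le\prod_iS^{2t_i(y)}=S^2$.

Next, since $\theta_c(x)^2\le|x|^2$, formula (\ref{q}) gives
\begin{equation}\label{dom}
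S^{2t_i(y)}\,\theta_{c_i(y)}(x)^2\le q_y(x)\qquad\hbox{whenever }t_i(y)>0.
\end{equation}
Fix $x\ne0$, and let $y$ move at unit speed along a segment. The segment meets finitely
many cells, so each term of (\ref{q}) is a Lipschitz function of time. By (\ref{dom})
and Lemma \ref{walls}, its derivative is almost everywhere at most
$2\log S\cdot96P^4\,q_y(x)$ in absolute value. There are $2k$ terms. By (\ref{S}), the
function $\log q_y(x)$ is thus Lipschitz with constant
$2k\cdot68P^2\cdot96P^4\le K$.
\end{proof}

We now choose the forms so that all the fibres are dense at the same time. Fix a
$\delta$-net $Y\subset W/\bar\Lambda$ as in (c).

\begin{prop}\label{dense}
The forms $\theta_c$ can be chosen so that $q_y(v)>\rho^2$ for every $y\in Y$ and every
non-zero $v\in L$.
\end{prop}

\begin{proof}
For each colour and each orbit of cells, pick one cell $c$ and choose $\theta_c$
uniformly on the unit sphere of $V^*$. Make all these choices independently. Then for
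fixed $y$ the forms $\theta_{c_i(y)}$ are independent and uniformly distributed.

If $\theta$ is uniform on this sphere and $|v|\ge1$, then for $s>0$
$$\mathrm{Prob}\big(|\theta(v)|\le s\big)\le\sqrt N\,s.$$
Indeed, for $N\ge3$ the density of a coordinate on the sphere is at most
$\sqrt{N/2\pi}$, and for $N\le2$ the probability is at most $s$.

Fix $y\in Y$ and $v\in L\setminus\{0\}$. If $q_y(v)\le\rho^2$, then $|v|\le\rho$, and by
(\ref{dom}) we have $|\theta_{c_i(y)}(v)|\le\rho S^{-t_i(y)}$ for every $i$ with
$t_i(y)>0$. Since the $t_i(y)$ add up to $1$, this has probability at most
$$\prod_{i\,:\,t_i(y)>0}\sqrt N\,\rho\,S^{-t_i(y)}\le\frac{(N\rho^2)^k}S\le\frac{P^{5k}}S.$$
There are at most $\nu$ vectors $v$ to consider, and at most
$(knK)^k\le(2^{14}P^9)^k$ points $y$. The total probability of failure is at most
$$(2^{14}P^{9})^k\,\nu\,\frac{P^{5k}}{S}=(2^{14}P^{-16})^k\le4^{-k}<1.\qedhere$$
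\end{proof}

From now on, $g_0$ is the metric (\ref{metric}) for such a choice.

\section{End of the proof of Theorems \ref{lower} and \ref{gap}}\label{end}

\subsection{Systoles in the flat case and in the singular case}

\begin{lem}\label{flatex}
For the manifolds of Examples \ref{ex1}, \ref{ex2} and \ref{ex3} we have, respectively,
$$\tf\le(4k)^{k/2},\qquad\tf\le\frac{2^{-0.099\,n+o(n)}}{\omega_n},\qquad
\tf\le n^{n/4+o(n)}.$$
\end{lem}

\begin{proof}
We apply Lemma \ref{flat}. In Example \ref{ex1}, the lattice $\Lambda$ is the direct sum
of $N$ lines carrying distinct non-trivial characters and of $(2\ZZ)^k$, on which the
action is trivial. Hence $\tf\le2^kh_k\le(4k)^{k/2}$.

In Example \ref{ex2}, let $\Lambda_+$ be the sublattice fixed by $G$, and let
$\Lambda_-$ be the kernel of $\sum_{A\in G}A$. The sum $\Lambda_+\oplus\Lambda_-$
contains $L$ and $|G|\Lambda$, so its index is at most $|G|^k$. The ranks $n_\pm$ are
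$n/2+O(1)$. By (\ref{packing}),
$$\tf\le|G|^{k+1}h_{n_+}h_{n_-}\le\frac{2^{0.401\,n+o(n)}}{\omega_{n_+}\omega_{n_-}},$$
and Stirling's formula gives $\omega_{n_+}\omega_{n_-}=2^{n/2+o(n)}\omega_n$.

In Example \ref{ex3}, the lattice $\Lambda$ is the direct sum of a fixed line and of the
lattices $\ZZ[e^{2i\pi/p}]$. All the ranks are at most $x$, so $\tf\le|G|\,x^{n/2}$.
\end{proof}

\begin{lem}\label{singsys}
The metric $g_0$ satisfies $\sys(g_0)\ge e^{-1/n}\rho$ and
$$\frac{\sys(g_0)^n}{\vol(g_0)}\ge\frac1{P^{57k}\,\omega_n}.$$
\end{lem}

\begin{proof}
Consider a curve in $V\oplus W$, of length less than $\rho$, which joins a point to its
image under a non-trivial element $\gamma\in\Gamma$. Its projection to $W$ has
Euclidean length less than $\delta<1/|G|$. By (b), $\gamma$ is trivial in
$\bar\Gamma$. It is therefore the translation by a non-zero vector $v\in L$.

The projection stays within distance $2\delta$ of a point $y_0$ lying above $Y$. By
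Proposition \ref{slow}, we have $q_y\ge e^{-2/n}q_{y_0}$ along the curve. By Proposition
\ref{dense}, the length of the curve is at least
$e^{-1/n}q_{y_0}(v)^{1/2}\ge e^{-1/n}\rho$. This proves the first assertion.

By Proposition \ref{slow}, each fibre has volume at most $SD=2\omega_N\rho^NP^{30k}$.
Using (a), we obtain
$$\vol(g_0)\le SD\,(\rho/\delta)^kk^{k/2}=2\omega_N\rho^n\big(P^{30}\,nK\sqrt k\big)^k.$$
By (\ref{omega}) we have $\omega_N\le n^k\omega_n$. Therefore
$$\frac{\vol(g_0)}{\sys(g_0)^n}\le2e\,\omega_n\big(P^{30}\,n^2\sqrt k\,K\big)^k.$$
It remains to note that $2e\le P^3$, $n^2\sqrt k\le P^3$ and $K\le P^{21}$.
\end{proof}

The table compares the two kinds of metric. Its last two columns give bounds for
$\sys/\vol^{1/n}$, up to factors $1+o(1)$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Example&holonomy&$k$&every flat metric&the metric $g_0$\\ \hline
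\ref{ex1}&$(\ZZ/2)^k$&$\lceil\log_2n\rceil$&$\le1$&$\ge\sqrt{n/2\pi e}$\\ \hline
\ref{ex2}&any fixed $G\ne1$&$O(1)$&$\le0.934\sqrt{n/2\pi e}$&$\ge\sqrt{n/2\pi e}$\\ \hline
\ref{ex3}&cyclic&$1$&$\le n^{1/4+o(1)}$&$\ge\sqrt{n/2\pi e}$\\ \hline
\end{tabular}
\end{center}

\subsection{From singular metrics to smooth metrics}

For every $\varepsilon>0$ there is a smooth metric $g$ on $M$ with
$(1+\varepsilon)^{-2}g_0\le g\le(1+\varepsilon)^2g_0$. Its systolic ratio is at least
$(1+\varepsilon)^{-2n}$ times that of $g_0$. Theorem \ref{lower} thus follows from
Lemmas \ref{singsys} and \ref{vasq}.

In Example \ref{ex1} we have $k=O(\log n)$ and $n|G|\le2n^2$. Theorem \ref{lower} and
Lemma \ref{flatex} then give part i) of Theorem \ref{gap}. In Example \ref{ex2}, $k$ and
$G$ are fixed, so $\tau/\tf\ge2^{0.099\,n-o(n)}$. Since $2^{0.099}>1.07$, this gives
part ii).\qed

\section{The upper bound}\label{up}

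Let $g$ be any smooth metric on a Bieberbach manifold $M$, and let $X$ be the
Riemannian universal cover. Integrals are taken with respect to the Riemannian measure
unless another measure is indicated. Functions on $M$ are identified with
$\Gamma$-invariant functions on $X$. Comparing $g$ with a flat metric, we get a
$1$-Lipschitz diffeomorphism $F_0:X\to\RR^n$. This is the only property of $M$ that we
use.

\subsection{A weighted isoperimetric inequality}

A \emph{test function} is a non-negative Lipschitz function on $X$ with compact
support. For a test function $f$ and a locally integrable $w\ge0$, put
$$J_f(w)=\int_X|\nabla f|\,w\ -\ n\,\omega_n^{1/n}\,
\frac{\int_X(fw)^{1+1/n}}{\big(\int_Xfw\big)^{1/n}}\ \in[-\infty,\infty).$$
The quotient is taken to be $0$ if $fw=0$ almost everywhere. Since
$(a,b)\mapsto a^{1+1/n}b^{-1/n}$ is convex, $J_f(w)$ is concave in $w$. It is
positively homogeneous of degree one in each of $f$ and $w$. In particular it is
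superadditive in $w$.

\begin{prop}\label{weight}
There is a probability density $w\in L^{1+1/n}(M)$ such that $J_f(w)\ge0$ for every
test function $f$.
\end{prop}

We use the following facts on optimal transport, due to Y.~Brenier \cite{brenier} and
R.~McCann \cite{mccann} (see also \cite{villani}, chapters 2 and 4). Let $\sigma$ be
the uniform probability measure on the closed unit ball $B$ of $\RR^n$. Let
$\mathcal C$ be the set of convex $1$-Lipschitz functions on $\RR^n$ which vanish at
$0$. It is convex, and compact for locally uniform convergence. Given $R>1$, put
$\psi^*(\zeta)=\max_{|\xi|\le R}(\langle\xi,\zeta\rangle-\psi(\xi))$.

\emph{Let $r$ be a probability density on $B$, and let $\psi\in\mathcal C$ minimize
$\int\psi\,r\,d\xi+\int\psi^*d\sigma$. Then $\nabla\psi$ sends $r\,d\xi$ to $\sigma$,
and $\det D^2\psi=\omega_nr$ almost everywhere for the measure $r\,d\xi$.}

Here $D^2\psi$ is the Hessian given by Alexandrov's theorem. It exists at almost every
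point, and at such a point it is the derivative of every selection of the
subdifferential $\partial\psi$.

\begin{lem}\label{fixed}
Let $f_1,\dots,f_m$ be test functions and $\varepsilon>0$. There is a probability
density $w$ on $M$ with $\sum_iJ_{f_i}(w)\ge-n\varepsilon$.
\end{lem}

\begin{proof}
Let $(f_a)$ be the family of all the $f_i\circ\gamma$, indexed by the pairs
$a=(i,\gamma)$ with $\gamma\in\Gamma$. It is locally finite. Both $\sum_af_a$ and
$\sum_a|\nabla f_a|$ are bounded; let $C$ be an upper bound for the first sum.

\emph{The barycentre map.} For a family $\psi=(\psi_a)$ of elements of $\mathcal C$, let
$F_\psi(x)$ be the unique minimum point of
$$\xi\mapsto\sum_af_a(x)\,\psi_a(\xi)+\frac\varepsilon2\,|\xi-F_0(x)|^2 .$$
There are vectors $T_a(x)\in\partial\psi_a(F_\psi(x))$, of norm at most $1$, such that
\begin{equation}\label{bary}
\sum_af_a(x)\,T_a(x)+\varepsilon\big(F_\psi(x)-F_0(x)\big)=0 .
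\end{equation}
Hence $|F_\psi-F_0|\le C/\varepsilon$. By strong convexity, $F_\psi$ is Lipschitz, and it
depends continuously on $\psi$ (for the product topology), uniformly on compact subsets
of $X$. By Brouwer's theorem it is surjective. Thus $F_\psi$ maps the compact set
$$\mathcal K=\{x\in X:\ |F_0(x)|\le1+C/\varepsilon\}$$
onto a set which contains $B$ and lies in the ball of radius $R=2+2C/\varepsilon$.

\emph{The fixed point.} Consider the pairs $(\mu,\psi)$, where $\mu$ is a probability
measure on $\mathcal K$. With the weak topology on measures, they form a compact convex
set. To such a pair, associate the set of all pairs $(\mu',\psi')$ such that
$(F_\psi)_*\mu'=\sigma$ and such that each $\psi'_a$ minimizes
$$\chi\mapsto\int\chi\circ F_\psi\ f_a\,d\mu+m_a\int\chi^*d\sigma
\quad\hbox{on }\mathcal C,\qquad\hbox{where }m_a=\int f_a\,d\mu .$$
This set is non-empty, because $F_\psi(\mathcal K)\supset B$. It is convex. The
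correspondence has a closed graph, since the displayed expression is jointly continuous
in $(\mu,\psi,\chi)$. The Kakutani--Fan--Glicksberg theorem \cite{glicksberg} provides
a fixed point $(\mu,\psi)$. Write $F=F_\psi$.

Since $F$ is Lipschitz and $F_*\mu=\sigma$, the measure $\mu$ has a density $u$. The
critical set of $F$ has negligible image, so $|\det dF|>0$ almost everywhere for $\mu$.
Suppose $m_a>0$, and let $r_a$ be the density of $F_*(f_a\mu)/m_a$. By the area
formula, $r_a(F(x))\,|\det dF(x)|\ge f_a(x)u(x)/m_a$ for $\mu$-almost every $x$. The
facts recalled above then give
\begin{equation}\label{MA}
\det D^2\psi_a(F(x))\ |\det dF(x)|\ \ge\ \omega_n\,f_a(x)\,u(x)/m_a
\qquad\mu\hbox{-almost everywhere.}
\end{equation}

\emph{The Jacobian estimate.} At $\mu$-almost every $x$, the maps $F$ and $f_a$ are
differentiable, and all the $\psi_a$ have a Hessian at $F(x)$. Differentiating
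(\ref{bary}) at such a point, we find
$$\Big(\varepsilon\,\mathrm{Id}+\sum_af_a\,D^2\psi_a(F)\Big)\,dF
=\varepsilon\,dF_0-\sum_aT_a\otimes df_a .$$
The sum of the singular values of the right-hand side is at most
$n\varepsilon+\sum_a|\nabla f_a|$. We apply the arithmetic--geometric mean inequality
on the right. On the left we use (\ref{MA}) and the superadditivity of $\det^{1/n}$ on
positive semidefinite matrices. This gives
$$n\,\omega_n^{1/n}\sum_{a\,:\,m_a>0}f_a\Big(\frac{f_au}{m_a}\Big)^{1/n}
\le n\varepsilon+\sum_a|\nabla f_a| .$$
Integrating against $\mu$, we obtain $\sum_aJ_{f_a}(u)\ge-n\varepsilon$. Equivalently,
$\sum_i\sum_\gamma J_{f_i}(u\circ\gamma)\ge-n\varepsilon$, where only finitely many
terms are non-zero. By superadditivity, $w=\sum_\gamma u\circ\gamma$ has the required
property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
Fix a test function $f_1$ which is at least $1$ on a fundamental domain, and let
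$f_2,\dots,f_m$ be arbitrary test functions. Let $E\subset\RR^m$ be the set of all $z$
such that, for some probability density $w$ on $M$, we have $z_i\le J_{f_i}(w)$ for
every $i$. It is non-empty and convex, and each coordinate is bounded above on $E$.

We claim that $0$ lies in the closure of $E$. Otherwise there are coefficients
$c_i\ge0$ such that $\sum c_iz_i$ has a negative supremum on $E$. After increasing them
slightly, we may assume that they are all positive. This contradicts Lemma \ref{fixed}
for the functions $c_if_i$.

It follows that, for every $\varepsilon\in(0,1]$, some probability density satisfies
$J_{f_i}(w)\ge-\varepsilon$ for all $i$. The condition $J_{f_1}(w)\ge-1$ bounds $w$ in the
reflexive space $L^{1+1/n}(M)$. On the non-negative functions of this space, each $J_f$
is concave and upper semicontinuous, hence weakly upper semicontinuous. The finite
intersection property of weakly compact sets concludes the proof.
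\end{proof}

\subsection{Proof of Theorem \ref{upper}}

We integrate the inequality of Proposition \ref{weight} along growing balls. The
distribution of their centres is chosen as in rate--distortion theory (see \cite{CT},
chapter 10).

Let $w$ be given by Proposition \ref{weight}. Take a finite $\delta$-net $\mathcal A$ in
$M$, where $\delta>0$ is small, and let $2\delta\le r<\sys(g)/2$. For $a\in\mathcal A$,
put $\kappa_a(x)=\max(r-\mathrm{dist}(x,a),0)$. For a probability vector
$(p_a)_{a\in\mathcal A}$, put
$$\bar p_a=\frac{p_a}2+\frac1{2|\mathcal A|},\qquad Z=\sum_a\bar p_a\kappa_a .$$
The function $Z$ is Lipschitz, and $0<Z\le r$. Define
$$\Phi(r)=\max_p\int_M(\log Z)\,w .$$
Then $\Phi$ is non-decreasing and $\Phi(r)\le\log r$.

Fix $r$ and a maximizing vector $p$. Put
$$f_a=\frac{\kappa_a}Z,\qquad
b=\int_M\frac1Z\sum_a\bar p_a\mathbf 1_{\{\kappa_a>0\}}\ w .$$
Keeping $p$ fixed and increasing $r$, we see that $\Phi'(r)\ge b$ wherever the
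derivative exists. By optimality of $p$, the numbers $\int_Mf_aw$ attain their maximum
at every $a$ with $p_a>0$. Since $\sum_a\bar p_af_a=1$, this maximum is at most $2$.
Moreover $|\nabla\kappa_a|\le\mathbf 1_{\{\kappa_a>0\}}$ almost everywhere, so
$$\sum_a\bar p_a\int_M|\nabla f_a|\,w\le2b .$$

Since $r<\sys(g)/2$, each $f_a$ lifts to a test function supported in a ball of $X$
which projects injectively to $M$. Proposition \ref{weight} therefore gives
\begin{equation}\label{growth}
n\,\omega_n^{1/n}\sum_a\bar p_a\int_M(f_aw)^{1+1/n}\le2^{1/n}\cdot2b .
\end{equation}
Let $\mathbf E$ denote expectation for the probability measure with density
$\bar p_af_a(x)w(x)$ on $\mathcal A\times M$. Its marginal on $M$ is $w$, and the sum in
(\ref{growth}) equals $\mathbf E\,(\kappa_aw/Z)^{1/n}$. We have
$\mathbf E\log Z=\Phi(r)$. By Jensen's inequality,
$$\mathbf E\log w\ge-\log\vol(g),\qquad
\mathbf E\log\kappa_a\ge-\log\mathbf E(1/\kappa_a)=-\log b .$$
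One more application of Jensen's inequality shows that the sum in (\ref{growth}) is at
least $\big(b\,\vol(g)\,e^{\Phi(r)}\big)^{-1/n}$. Hence
$$b^{n+1}e^{\Phi(r)}\ge c,\qquad\hbox{where}\quad
c=\frac{n^n\,\omega_n}{2^{n+1}\,\vol(g)} .$$

The positive non-decreasing function $e^{\Phi(r)/(n+1)}$ thus has derivative at least
$c^{1/(n+1)}/(n+1)$ almost everywhere. It is bounded above by $r^{1/(n+1)}$.
Integrating from $2\delta$ to $r$, we get
$$c\,(r-2\delta)^{n+1}\le(n+1)^{n+1}\,r .$$
Let $\delta$ tend to $0$ and $r$ to $\sys(g)/2$. We conclude that
$$\frac{\sys(g)^n}{\vol(g)}\le2(n+1)\Big(1+\frac1n\Big)^n\frac{4^n}{\omega_n}
\le\frac{6(n+1)\,4^n}{\omega_n}.\eqno\qed$$

\section{Further remarks}

The metric $g_0$ makes $M\to W/\bar\Gamma$ a Riemannian submersion with flat base and
flat fibres. Its whole advantage over flat metrics comes from the fact that the fibres
are not totally geodesic. Example \ref{ex3} shows that a base of dimension one, as in
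the suspensions of \cite{EL1}, already allows a gain of $n^{n/4-o(n)}$.

Our results are asymptotic. We have made no attempt to optimize the exponent $60$, and
we do not claim that $g_0$ is extremal. Nor do we prove that $\tau(M)>\tf(M)$ for every
Bieberbach manifold other than a torus: our method does so only when the flat metrics
fall short of the bound of Theorem \ref{lower}. For the torus itself, it gives no
improvement on lattices.

The main case left open is that of manifolds with no base of small dimension, such as
products of many Klein bottles or the higher-dimensional Hantzsche--Wendt manifolds.
Theorem \ref{upper} applies to them, but we do not know whether $\tau(M)^{1/n}$ is still
of order $\sqrt n$.

\end{document}
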